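\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[linktocpage=true,colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\N{\mathscr{S}}
\def\NN{\hat{\mathscr{S}}}
\def\V{\mathcal{V}}
\def\U{\mathcal{U}}
\def\Vb{\overline{\mathcal{V}}}
\def\vac{{\boldsymbol{1}}}
\def\ze{\zeta}
\def\al{\alpha}
\def\zz{\mathbf{z}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\LF{LFie}
\def\LFT{\LF_T}

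\begin{document}

\title[The Borcherds Identity for Logarithmic Vertex Algebras]{A Short Proof of the Borcherds Identity for Logarithmic Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Borcherds identity for logarithmic vertex algebras, due to Bakalov and Villarreal, directly from the axioms. Its three terms are obtained by evaluating one symmetric power series in three ways, without using Dong's Lemma or the existence and uniqueness theorems. The same series in any number of variables also leads to a short proof of the logarithmic Kac Existence Theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Vertex algebras \cite{Bo,FLM} can be defined either by the locality of their fields or by the Borcherds (Jacobi) identity; see, e.g., \cite{FHL,Li,K,FB}. The same is true of generalized vertex algebras \cite{DL,GL,BK}. Motivated by logarithmic conformal field theory \cite{G} and by twisted logarithmic modules \cite{B}, Bakalov and Villarreal \cite{BV1} introduced \emph{logarithmic vertex algebras}. In their locality axiom, the usual factor $(z_1-z_2)^N$ becomes $(z_1-z_2)^{N+\N}$ for a locally nilpotent operator $\N$ on $V\otimes V$, the \emph{braiding map}.

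The main result of \cite{BV1} is that the products $\mu_{(n)}\colon V\otimes V\to V$ of such an algebra satisfy the \emph{Borcherds identity}
\begin{equation}\label{bor-modes}
\begin{split}
\sum_{j\ge0} &(-1)^{j}\mu_{(m+n-j)}(I\otimes \mu_{(k+j)})\binom{n+\N_{12}}{j}\\
& -\sum_{j\ge0}(-1)^{n+j}\mu_{(n+k-j)}(I\otimes \mu_{(m+j)})\binom{n+\N_{12}}{j} P_{12} \\
& =\sum_{j\ge0} \mu_{(m+k-j)}( \mu_{(n+j)}\otimes I) \binom{m+\N_{13}}{j}
\end{split}
\end{equation}
on $V^{\otimes3}$, where $k,m,n\in\ZZ$ and $P_{12}$ exchanges the first two factors. The proof in \cite{BV1} has several stages. One defines products of logarithmic fields, proves Dong's Lemma for them, and iterates it to close a local space under the products. Together with the operator product expansion, this gives a logarithmic \emph{Kac Existence Theorem}. After two definitions of a logarithmic vertex algebra are shown to be equivalent, that theorem yields an $n$-th product identity, from which \eqref{bor-modes} follows by a calculation with logarithmic delta functions. The later paper \cite{BV2}, which allows locally finite braiding maps, follows the same route, and we know of no other proof.

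In this paper, we prove \eqref{bor-modes} under the same hypotheses and without any of these intermediate results. For $u=a_1\otimes\cdots\otimes a_n$, consider
\begin{equation*}
G_u(z_1,\dots,z_n)=\prod_{i<j}(z_i-z_j)^{N+\N_{ij}}\;Y(a_1,z_1)\cdots Y(a_n,z_n)\vac\,,
\end{equation*}
where the $\N_{ij}$ act on $u$ and $N$ is large and even. By locality, $G_u$ is symmetric. It is regular in the variable next to the vacuum, and hence it is an ordinary power series in all variables. For $n=2$, this determines how the fields depend on $\log z$, and it gives skew-symmetry. For $n=3$, the orderings $abc$, $bac$ and $cab$ give the three terms of \eqref{bor-modes}. The identity then says that the residues of a rational function add up to zero.

Although the Existence Theorem is no longer needed for \eqref{bor-modes}, it is the tool by which examples are constructed in \cite{BV1}, so we prove it as well. We omit $\vac$ from the above product and take the Taylor coefficients on the diagonal $z_1=\dots=z_n$. This produces all fields of the algebra at once. Their mutual locality follows from a rescaling of the Taylor variables, which replaces both Dong's Lemma and its iteration.

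Several of these ideas are classical when there are no logarithms. Products of three vertex operators are used to deduce the Jacobi identity from commutativity in \cite{FHL,DL}, variants based on skew-symmetry are in \cite{Li,GL,FB}, and the residue argument goes back to \cite{FLM}. Fields in several variables are used for generalized vertex algebras in \cite{BK}. For grading-restricted vertex algebras, Huang \cite{H} constructs the vertex operators by expanding products of generating fields near the diagonal. From \cite{BV1} we borrow the observation that $G_u$ is regular for $n=2$, the argument for injectivity in Theorem \ref{t-ex}, and the passage between the two forms of the Borcherds identity (see also \cite{BV2}). Our contribution is to show that the series $G_u$ removes the logarithms from the start, so that the classical argument applies, and to give the rescaling proof of Proposition \ref{p-loc}. No result from these references is assumed.

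Section \ref{s2} contains the notation and the lemma on which both proofs rest (Lemma \ref{l-sym}). In Section \ref{s3}, we prove the Borcherds identity, in terms of modes and in terms of fields (Theorem \ref{t-bor}). Section \ref{s4} is devoted to the Existence Theorem (Theorem \ref{t-ex}).

We work with vector superspaces over $\CC$, and their subspaces are understood to be graded. The parity of $a$ is $p(a)$, the identity operator is $I$, and tensor products of operators follow the usual sign rule. We write $\ZZ_+=\{0,1,2,\dots\}$ and $x^{(k)}=x^k/k!$, with $x^{(k)}=0$ if $k<0$.

\section{Products of logarithmic fields}\label{s2}

Here we recall from \cite{BV1} the notions of a logarithmic field, a braiding map and locality. We then extend locality from two fields to any number of them.

\subsection{Logarithmic fields}\label{s2.1}

Each formal variable $z$ or $z_i$ comes with a second variable $\ze$ or $\ze_i$, which plays the role of its logarithm. Let $D_z=\partial_z+z^{-1}\partial_\ze$ and $z_{ij}=z_i-z_j$. The series
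\begin{equation*}
\vartheta_{ij}=\ze_i+\log(1-z_j/z_i)=\ze_i-\sum_{r\ge1}\frac1r\,z_i^{-r}z_j^{r}
\end{equation*}
satisfies
\begin{equation}\label{theta}
(D_{z_i}+D_{z_j})\vartheta_{ij}=0\,,\qquad z_{ij}D_{z_i}\vartheta_{ij}=1\,.
\end{equation}
For a vector space $Q$, we abbreviate
\begin{equation*}
Q\{z_1,\dots,z_n\}=Q[\![z_1,\dots,z_n]\!][z_1^{-1},\dots,z_n^{-1},\ze_1,\dots,\ze_n]\,.
\end{equation*}
The \emph{logarithmic fields} on a superspace $V$ form the superspace
\begin{equation*}
\LF(V)=\Hom(V,V\{z\})\,.
\end{equation*}
For fields $a_1,\dots,a_n$ and $v\in V$, the product $a_1(z_1)\cdots a_n(z_n)v$ lies in the iterated space $V\{z_1\}\cdots\{z_n\}$. This is a module over the ring $\CC\{z_1\}\cdots\{z_n\}$, which contains $\vartheta_{ij}$ and an inverse of $z_{ij}$ for $i<j$. All such spaces are regarded as subspaces of the space of formal series in the $z_i^{\pm1}$ and $\ze_i$. The symbol $\iota_{x,y}$ indicates that powers of $x\pm y$ are expanded in non-negative powers of $y$.

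\subsection{Braiding maps and locality}\label{s2.2}

For a superspace $U$, let $P(a\otimes b)=(-1)^{p(a)p(b)}b\otimes a$. Subscripts, as in $P_{ij}$, indicate the factors of $U^{\otimes n}$ on which an operator acts.

\begin{definition}\label{d-braid}
A \emph{braiding map} on $U$ is an even element $\N\in\End(U)\otimes\End(U)$ such that $\N P=P\N$ and the operators $\N_{12}$, $\N_{13}$, $\N_{23}$ on $U^{\otimes3}$ commute.
\end{definition}

It follows that all $\N_{ij}=\N_{ji}$ commute on $U^{\otimes n}$. Suppose that $\N$ is \emph{locally nilpotent}, i.e., every vector of $U\otimes U$ is killed by a power of $\N$. Then every $u\in U^{\otimes n}$ is killed by all but finitely many monomials in the $\N_{ij}$.

Consider an even linear map $U\to\LF(V)$, $a\mapsto a(z)$, and put
\begin{equation*}
Y_n(z_1,\dots,z_n)(a_1\otimes\cdots\otimes a_n)=a_1(z_1)\cdots a_n(z_n)\,.
\end{equation*}
For $u\in U^{\otimes n}$ and an \emph{even} integer $N\ge0$, which we suppress from the notation, define
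\begin{equation}\label{F}
F_u(z_1,\dots,z_n)=Y_n(z_1,\dots,z_n)\Bigl(\prod_{i<j}z_{ij}^N\,e^{\vartheta_{ij}\N_{ij}}\Bigr)u\,.
\end{equation}

\begin{definition}\label{d-loc}
The map $U\to\LF(V)$ is \emph{$\N$-local} if for all $a,b\in U$ there is an $N$ such that
\begin{equation}\label{loc}
F_{a\otimes b}(z_1,z_2)=F_{P(a\otimes b)}(z_2,z_1)\,.
\end{equation}
\end{definition}

Since $z_{21}^N=z_{12}^N$, this is the locality of \cite{BV1}. It persists when $N$ is increased, so taking $N$ even is no restriction.

\subsection{Products of several fields}\label{s2.3}

Given $T\in\End(V)_{\bar0}$, a field $a(z)$ is called \emph{translation covariant} if $[T,a(z)]=D_za(z)$.

\begin{lemma}\label{l-sym}
Let\/ $U\to\LF(V)$ be\/ $\N$-local and\/ $u\in U^{\otimes n}$. The following hold for all sufficiently large even\/ $N$.
\begin{enumerate}[{\rm(a)}]
\item $F_u(z_1,\dots,z_n)$ is unchanged when the factors of\/ $u$ $($with the sign rule$)$ and the variables are permuted in the same way.
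\item $F_u(z_1,\dots,z_n)v\in V\{z_1,\dots,z_n\}$ for all\/ $v\in V$.
\item Suppose that\/ $\vac\in V_{\bar0}$ satisfies\/ $T\vac=0$, and that all\/ $a(z)$ $(a\in U)$ are translation covariant with\/ $a(z)\vac\in V[\![z]\!]$. Then\/ $G_u:=F_u\vac$ lies in\/ $V[\![z_1,\dots,z_n]\!]$, and
\begin{equation}\label{trans}
G_u(z_1+w,\dots,z_n+w)=e^{wT}G_u(z_1,\dots,z_n)\,.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It is enough to exchange two neighbors $i$ and $j=i+1$. Apply to $u$ all factors of the product in \eqref{F} except the one indexed by $(i,j)$. The result is a finite sum $\sum f_\al u_\al$, where the $f_\al$ are scalar series and the $u_\al$ are pure tensors independent of $N$. The exchange preserves the relative order of every other pair of indices, so after it the corresponding sum is $\sum f_\al P_{ij}u_\al$, with the same $f_\al$. Now apply \eqref{loc} to the $i$-th and $j$-th factors of each $u_\al$.

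(b) In $F_uv$, the powers of $z_n^{-1}$ and $\ze_n$ are bounded. By (a), the same is true for every other index.

(c) The series $a(z_n)\vac$ and $\vartheta_{in}$ $(i<n)$ contain neither $\ze_n$ nor negative powers of $z_n$. Hence neither does $G_u$, and by (a) the same is true for every other index. Next, $D_{z_1}+\dots+D_{z_n}$ kills all $z_{ij}$ and $\vartheta_{ij}$, so
\begin{equation}\label{TF}
[T,F_u]=(D_{z_1}+\dots+D_{z_n})F_u\,.
\end{equation}
Applying this to $\vac$ and exponentiating gives \eqref{trans}.
\end{proof}

\section{Logarithmic vertex algebras}\label{s3}

In this section, we deduce the Borcherds identity from parts (a) and (c) of Lemma \ref{l-sym} with $n=2$ and $n=3$.

\subsection{Axioms and modes}\label{s3.1}

The following definition is from \cite[Sect.~3.3]{BV1}. We write $Y(z)(a\otimes b)=Y(a,z)b$.

\begin{definition}\label{d-logva}
A \emph{logarithmic vertex algebra} (logVA) consists of a superspace $V$, a vector $\vac\in V_{\bar0}$, an operator $T\in\End(V)_{\bar0}$, a braiding map $\N$ on $V$, and an even linear map $Y\colon V\to\LF(V)$, $a\mapsto Y(a,z)$, such that:

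\smallskip
(\emph{vacuum})\; $T\vac=0$, \;$Y(\vac,z)=I$, \;and\; $Y(a,z)\vac\in a+zV[\![z]\!]$;

\smallskip
(\emph{covariance})\; all $Y(a,z)$ are translation covariant;

\smallskip
(\emph{nilpotence})\; $\N$ is locally nilpotent;

\smallskip
(\emph{locality})\; $Y$ is $\N$-local;

\smallskip
(\emph{hexagon})\; $\N(Y(z)\otimes I)=(Y(z)\otimes I)(\N_{13}+\N_{23})$.
\end{definition}

The products $\mu_{(n)}$ are defined by
\begin{equation*}
X(z):=Y(z)\big|_{\ze=0}=\sum_{n\in\ZZ}\mu_{(n)}z^{-n-1}\,.
\end{equation*}

\begin{lemma}\label{l-two}
In a logVA, we have
\begin{equation}\label{two}
Y(z)=X(z)e^{-\ze\N}\,,\qquad X(z)=e^{zT}X(-z)P\,.
\end{equation}
These identities do not require the hexagon axiom.
\end{lemma}

\begin{proof}
Let $u\in V\otimes V$. Setting $z_2=0$ turns $Y(b,z_2)\vac$ into $b$ and $\vartheta_{12}$ into $\ze_1$, so $G_u(z,0)=z^NY(z)e^{\ze\N}u$. By Lemma \ref{l-sym}(c), this does not depend on $\ze$. It therefore equals $z^NX(z)u$, which is the first identity. The second follows from
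\begin{equation*}
G_u(z,0)=e^{zT}G_u(0,-z)=e^{zT}G_{Pu}(-z,0)\,.\qedhere
\end{equation*}
\end{proof}

\subsection{Commutativity and associativity}\label{s3.2}

Let $C=P_{12}P_{23}$, so that $C(a\otimes b\otimes c)=\pm\, c\otimes a\otimes b$. Then
\begin{equation}\label{C}
(I\otimes Y(z))C=P(Y(z)\otimes I)\,,\quad \N_{12}C=C\N_{13}\,,\quad \N_{13}C=C\N_{23}\,.
\end{equation}
Thus the hexagon axiom also gives $\N(I\otimes Y(z))=(I\otimes Y(z))(\N_{12}+\N_{13})$. Combining this with the first identity in \eqref{two}, we obtain
\begin{equation}\label{A}
\begin{split}
A(z_1,z_2):={}&X(z_1)(I\otimes X(z_2))\,(1-z_2/z_1)^{\N_{12}}\\
={}&Y(z_1)(I\otimes Y(z_2))\,e^{\vartheta_{12}\N_{12}+\ze_1\N_{13}+\ze_2\N_{23}}\,,
\end{split}
\end{equation}
where $(1+x)^{\N}=e^{\N\log(1+x)}=\sum_{j\ge0}\binom{\N}{j}x^j$.

\begin{lemma}\label{l-three}
For every\/ $u\in V^{\otimes3}$, there is\/ $f\in V[\![z_1,z_2]\!][z_1^{-1},z_2^{-1},z_{12}^{-1}]$ such that
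\begin{align}
\iota_{z_1,z_2}f(z_1,z_2)&=A(z_1,z_2)u\,,\label{f1}\\
\iota_{z_2,z_1}f(z_1,z_2)&=A(z_2,z_1)P_{12}u\,,\label{f2}\\
\iota_{z_2,z_0}f(z_2+z_0,z_2)&=X(z_2)(X(z_0)\otimes I)\,(1+z_0/z_2)^{\N_{13}}u\,.\label{f3}
\end{align}
\end{lemma}

\begin{proof}
Take $f=(z_1z_2z_{12})^{-N}G_u(z_1,z_2,0)$. Setting $z_3=0$ turns $\vartheta_{13}$ and $\vartheta_{23}$ into $\ze_1$ and $\ze_2$. Hence, by \eqref{A},
\begin{equation}\label{G3}
G_u(z_1,z_2,0)=(z_1z_2z_{12})^NA(z_1,z_2)u\,.
\end{equation}
This proves \eqref{f1}. Since $G_u(z_1,z_2,0)=G_{P_{12}u}(z_2,z_1,0)$, the same formula for $P_{12}u$ proves \eqref{f2}. Finally, Lemma \ref{l-sym} and \eqref{G3} for $Cu$ give
\begin{align*}
G_u(z_2+z_0,z_2,0)&=e^{z_2T}G_u(z_0,0,-z_2)=e^{z_2T}G_{Cu}(-z_2,z_0,0)\\
&=\bigl((z_2+z_0)z_2z_0\bigr)^N e^{z_2T}A(-z_2,z_0)Cu
\end{align*}
in $V(\!(z_2)\!)(\!(z_0)\!)$. By \eqref{C},
\begin{equation*}
e^{z_2T}A(-z_2,z_0)C=e^{z_2T}X(-z_2)P\,(X(z_0)\otimes I)\,(1+z_0/z_2)^{\N_{13}}\,,
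\end{equation*}
and the second identity in \eqref{two} yields \eqref{f3}.
\end{proof}

\subsection{Borcherds identity}\label{s3.3}

The statement for fields uses the logarithmic delta function of \cite{B,BV1},
\begin{equation*}
\delta_\N(z_1,z_2)=\sum_{m\in\ZZ}z_1^{-m-1}z_2^{m}\,e^{(\ze_2-\ze_1)\N}\,.
\end{equation*}

\begin{theorem}[{Borcherds identity \cite[Sect.~3.6]{BV1}}]\label{t-bor}
In any logVA\/ $V$, identity \eqref{bor-modes} holds for all\/ $k,m,n\in\ZZ$. Moreover, for all\/ $n\in\ZZ$, we have on\/ $V^{\otimes3}$
\begin{equation}\label{bor-fields}
\begin{split}
\iota_{z_1,z_2}&Y(z_1)(I\otimes Y(z_2))z_{12}^ne^{\vartheta_{12}\N_{12}}\\
&-\iota_{z_2,z_1}Y(z_2)(I\otimes Y(z_1))z_{12}^ne^{\vartheta_{21}\N_{12}}P_{12}\\
&=\sum_{j\ge0}Y(z_2)(\mu_{(n+j)}\otimes I)D_{z_2}^{(j)}\delta_{\N_{13}}(z_1,z_2)\,.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
All sums over $j$ are finite on a given $u\in V^{\otimes3}$, because $u$ lies in a finite-dimensional subspace invariant under $\N_{12}$, $\N_{13}$, $\N_{23}$.

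Every $g\in V[\![z_1,z_2]\!][z_1^{-1},z_2^{-1},z_{12}^{-1}]$ satisfies
\begin{equation*}
\Res_{z_1}\iota_{z_1,z_2}g-\Res_{z_1}\iota_{z_2,z_1}g=\Res_{z_0}\iota_{z_2,z_0}g(z_2+z_0,z_2)\,.
\end{equation*}
Indeed, each power of $z_2$ in this equation comes from a single homogeneous component of $g$. That component is a rational function of $z_1$ with poles only at $\infty$, $0$ and $z_2$, and the equation says that its three residues add up to zero.

Taking $g=z_1^mz_{12}^nf$ with $f$ from Lemma \ref{l-three}, we get
\begin{equation}\label{res}
\begin{split}
\Res_{z_1}z_1^m&\Bigl(\iota_{z_1,z_2}z_{12}^nA(z_1,z_2)-\iota_{z_2,z_1}z_{12}^nA(z_2,z_1)P_{12}\Bigr)\\
&=\Res_{z_0}z_0^nz_2^m\,X(z_2)(X(z_0)\otimes I)\,(1+z_0/z_2)^{m+\N_{13}}\\
&=\sum_{j\ge0}X(z_2)(\mu_{(n+j)}\otimes I)\binom{m+\N_{13}}{j}z_2^{m-j}\,.
\end{split}
\end{equation}
Since $\iota_{z_1,z_2}z_{12}^n=z_1^n(1-z_2/z_1)^n$ and $\iota_{z_2,z_1}z_{12}^n=(-z_2)^n(1-z_1/z_2)^n$, the coefficient of $z_2^{-k-1}$ in \eqref{res} is \eqref{bor-modes}.

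To obtain \eqref{bor-fields}, multiply \eqref{res} on the right by $z_1^{-m-1}e^{-\ze_1\N_{13}-\ze_2\N_{23}}$ and sum over $m\in\ZZ$. By \eqref{A}, the left side becomes that of \eqref{bor-fields}. So does the right side, because \eqref{two} and the hexagon axiom give
\begin{equation*}
X(z_2)(\mu_{(n+j)}\otimes I)=Y(z_2)(\mu_{(n+j)}\otimes I)\,e^{\ze_2(\N_{13}+\N_{23})}\,,
\end{equation*}
while $D_{z_2}^{(j)}\bigl(z_2^me^{\ze_2\N}\bigr)=\binom{m+\N}{j}z_2^{m-j}e^{\ze_2\N}$.
\end{proof}

\begin{remark}
We have not used the tensor components of $\N$. Thus Theorem \ref{t-bor} remains true if $\End(U)\otimes\End(U)$ is replaced by $\End(U\otimes U)$ in Definition \ref{d-braid}.
\end{remark}

\section{Existence of logarithmic vertex algebras}\label{s4}

We now use Lemma \ref{l-sym} for arbitrary $n$ to construct a logVA from generating fields. Throughout this section, $V$ is a superspace with $\vac\in V_{\bar0}$ and $T\in\End(V)_{\bar0}$ such that $T\vac=0$. We fix a braiding map $\N=\sum_i\phi_i\otimes\psi_i$ on $V$, not necessarily locally nilpotent, with $[T,\phi_i]=[T,\psi_i]=0$.

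\subsection{Local spaces of fields}\label{s4.1}

Let $\NN=\sum_i\ad(\phi_i)\otimes\ad(\psi_i)$ act on $\LF(V)\otimes\LF(V)$ through the coefficients of the fields. We may assume that each of the families $\{\phi_i\}$ and $\{\psi_i\}$ is homogeneous and linearly independent. Then $\N P=P\N$ shows that they have the same span, and $[\N_{12},\N_{13}]=0$ shows that the $\phi_i$ supercommute. Hence $\NN$ is a braiding map on $\LF(V)$.

Write likewise $\NN=\sum_r\Phi_r\otimes\Psi_r$ with two homogeneous linearly independent families, whose members we call the \emph{components} of $\NN$. Each of them is $\ad(\phi)$ for some $\phi$ in the span of the $\phi_i$, so they supercommute.

\begin{definition}[{\cite[Sects.~2.4, 2.5]{BV1}}]\label{d-space}
A subspace $\V\subset\LF(V)$ is \emph{local} if it is invariant under the components of $\NN$, the operator $\NN$ is locally nilpotent on $\V\otimes\V$, and the inclusion $\V\to\LF(V)$ is $\NN$-local. The \emph{$(n+\NN)$-th product} of $a,b\in\V$ is
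\begin{equation*}
\hat\mu_{(n)}(a\otimes b)=D_{z_1}^{(N-1-n)}F_{a\otimes b}(z_1,z_2)\big|_{z_1=z_2=z}\,,\qquad n\in\ZZ\,,\;\; N\gg0\,.
\end{equation*}
\end{definition}

Here and below, $F$ is formed with $U=\V$ and the braiding map $\NN$, and setting $z_i=z$ includes setting $\ze_i=\ze$.

\subsection{Taylor coefficients on the diagonal}\label{s4.2}

For $f\in Q\{z_1,\dots,z_n\}$, put
\begin{equation*}
f(z+x_1,\dots,z+x_n)=\sum_{k\in\ZZ_+^n}x^k\,D_{z_1}^{(k_1)}\cdots D_{z_n}^{(k_n)}f\big|_{z_1=\dots=z_n=z}\,,
\end{equation*}
where $x^k=x_1^{k_1}\cdots x_n^{k_n}$. By the Leibniz rule, this expansion respects products.

Let $\V$ be a local space. For $u\in\V^{\otimes n}$, we define fields $\tau_k(u)\in\LF(V)$ by
\begin{equation}\label{tau}
F_u(z+x_1,\dots,z+x_n)=\sum_{k\in\ZZ_+^n}x^k\,\tau_k(u)(z)\,.
\end{equation}
For a fixed $N$, each $\tau_k$ is an even linear map on the space of all $u$ satisfying Lemma \ref{l-sym}(b). Increasing $N$ by $2$ multiplies \eqref{tau} by $\prod_{i<j}(x_i-x_j)^2$. Multiplication by a non-zero polynomial is injective on $Q[\![x_1,\dots,x_n]\!]$ for every quotient $Q$ of $\LF(V)$, so the span of the coefficients of \eqref{tau} does not depend on $N$.

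Denote by $\Vb$ the span of $\tau_k(u)$ for all $n\ge1$, $u\in\V^{\otimes n}$ and $k\in\ZZ_+^n$. It contains $\V$ and all products of two fields from $\V$.

\begin{proposition}\label{p-loc}
If\/ $\V$ is local, then so is\/ $\Vb$.
\end{proposition}

\begin{proof}
Let a component $\Phi$ of $\NN$ act on $\V^{\otimes n}$ by the Leibniz rule. This action commutes with all $\NN_{ij}$, and $\Phi$ is a derivation of the composition of operators. Hence $\Phi F_u=F_{\Phi u}$, and
\begin{equation}\label{Phi}
\Phi\,\tau_k(u)=\tau_k(\Phi u)\,.
\end{equation}
In particular, $\Vb$ is invariant under the components.

Fix $u\in\V^{\otimes m}$ and $u'\in\V^{\otimes n}$. In the rest of the proof, $i$ and $j$ range over $1\le i\le m<j\le m+n$. The operators $\NN_{ij}$ generate from $u\otimes u'$ a finite-dimensional space $E$. Choose finite-dimensional subspaces $E_1\subset\V^{\otimes m}$ and $E_2\subset\V^{\otimes n}$ with $E\subset E_1\otimes E_2$, and take $N$ so large that Lemma \ref{l-sym} applies to all vectors of $E$, $E_1$ and $E_2$. By \eqref{Phi}, we have on $E$
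\begin{equation}\label{Sigma}
\NN(\tau_k\otimes\tau_l)=(\tau_k\otimes\tau_l)\Sigma\,,\qquad \Sigma:=\sum_{i,j}\NN_{ij}\,.
\end{equation}
As $\Sigma$ is nilpotent on $E$, it follows that $\NN$ is locally nilpotent on $\Vb\otimes\Vb$.

It remains to show that $\tau_k(u)$ and $\tau_l(u')$ are local. Put $\zz=(z_1,\dots,z_m)$ and $\zz'=(z_{m+1},\dots,z_{m+n})$, and define on $E_1\otimes E_2$
\begin{align*}
H(e_1\otimes e_2)&=F_{e_1}(\zz)F_{e_2}(\zz')\,,\\
H'(e_1\otimes e_2)&=(-1)^{p(e_1)p(e_2)}F_{e_2}(\zz')F_{e_1}(\zz)\,.
\end{align*}
Lemma \ref{l-sym}(a) for the exchange of $\zz$ and $\zz'$ states that, on $E$,
\begin{equation}\label{block}
H\prod_{i,j}z_{ij}^Ne^{\vartheta_{ij}\NN_{ij}}=H'\prod_{i,j}z_{ij}^Ne^{\vartheta_{ji}\NN_{ij}}\,.
\end{equation}
Expand this identity at $z_i=z+x_i$ and $z_j=w+y_j$. We can do so factor by factor: on any vector of $V$, the left side is computed in the $\CC\{\zz\}\{\zz'\}$-module $V\{\zz\}\{\zz'\}$, and the right side in the same module with $\zz$ and $\zz'$ exchanged.

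Now \emph{rescale} all $x_i$ and $y_j$ by the factor $z-w$. Write $\vartheta_{zw}$ and $\vartheta_{wz}$ for $\vartheta_{12}$ and $\vartheta_{21}$ at $(z_1,z_2)=(z,w)$. By \eqref{theta}, both of these series satisfy $D_w\vartheta=-D_z\vartheta$ and $(z-w)^rD_z^{(r)}\vartheta=(-1)^{r-1}/r$ for $r\ge1$. The expansion followed by the rescaling therefore sends
\begin{align*}
z_{ij}&\mapsto(z-w)(1+x_i-y_j)\,,\\
\vartheta_{ij}&\mapsto\vartheta_{zw}+\log(1+x_i-y_j)\,,\\
\vartheta_{ji}&\mapsto\vartheta_{wz}+\log(1+x_i-y_j)\,.
\end{align*}
Thus the two products in \eqref{block} become $(z-w)^{mnN}e^{\vartheta_{zw}\Sigma}R$ and $(z-w)^{mnN}e^{\vartheta_{wz}\Sigma}R$, with the \emph{same} factor
\begin{equation*}
R=\prod_{i,j}(1+x_i-y_j)^{N+\NN_{ij}}\in\End(E)[\![x,y]\!]\,.
\end{equation*}
Since $R$ has constant term $I$, we can cancel it. With $M=mnN+\sum k_i+\sum l_j$, the coefficient of $x^ky^l$ in what remains is
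\begin{equation*}
(z-w)^MY_2(z,w)(\tau_k\otimes\tau_l)e^{\vartheta_{zw}\Sigma}
=(z-w)^MY_2(w,z)P(\tau_k\otimes\tau_l)e^{\vartheta_{wz}\Sigma}\,.
\end{equation*}
By \eqref{Sigma}, this identity applied to $u\otimes u'$ is the locality of $\tau_k(u)$ and $\tau_l(u')$.
\end{proof}

\subsection{Existence Theorem}\label{s4.3}

Let $\LFT(V)$ be the space of translation covariant logarithmic fields.

\begin{lemma}\label{l-vac}
For\/ $a\in\LFT(V)$, we have\/ $a(z)\vac=e^{zT}\Theta(a)$ for some\/ $\Theta(a)\in V$.
\end{lemma}

\begin{proof}
The series $e^{-zT}a(z)\vac=\sum_kh_k(\ze)z^k$ is killed by $D_z$, so the polynomials $h_k$ satisfy $(k+\partial_\ze)h_k=0$. Hence $h_0$ is constant and all other $h_k$ vanish.
\end{proof}

In particular, Lemma \ref{l-sym}(c) applies to every local subspace $\V\subset\LFT(V)$. The \emph{modes} of a field $a$ are given by $a(z)|_{\ze=0}=\sum_na_{(n+\N)}z^{-n-1}$. We call $\V$ \emph{complete} if the modes of its fields generate $V$ from $\vac$.

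\begin{theorem}[{Existence Theorem \cite[Sects.~2.9, 3.1]{BV1}}]\label{t-ex}
Let\/ $\V\subset\LFT(V)$ be a complete local space containing\/ $I$.
\begin{enumerate}[{\rm(a)}]
\item $\Vb$ is a local subspace of\/ $\LFT(V)$, and\/ $\Theta\colon\Vb\to V$ is bijective.
\item $\Vb$ is the largest local subspace of\/ $\LFT(V)$ containing\/ $\V$. It is also the smallest local space that contains\/ $\V$ and is closed under all\/ $(n+\NN)$-th products.
\item $\NN$ commutes with\/ $\ad(T)\otimes I$ and\/ $D_z\otimes I$, and on\/ $\Vb^{\otimes3}$ we have
\begin{equation}\label{hex}
\NN(\hat\mu_{(n)}\otimes I)=(\hat\mu_{(n)}\otimes I)(\NN_{13}+\NN_{23})\,,\qquad n\in\ZZ\,.
\end{equation}
\item $V$ is a logVA with\/ $Y=\Theta^{-1}\colon V\to\Vb$ and the braiding map\/ $\N'=(\Theta\otimes\Theta)\NN(Y\otimes Y)$. If all\/ $\phi_i$ and\/ $\psi_i$ kill\/ $\vac$, then\/ $\N'=\N$.
\end{enumerate}
\end{theorem}

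By (b), $\Vb$ is the space denoted in the same way in \cite{BV1}. Parts (a), (c) and (d) include all axioms of an $\NN$-logVA in the sense of \cite[Sect.~3.1]{BV1}.

\begin{proof}
(a) The space $\Vb$ is local by Proposition \ref{p-loc}, and it lies in $\LFT(V)$ by \eqref{TF} and the chain rule.

From \eqref{tau} we get $G_u(x_1,\dots,x_n)=\sum_kx^k\Theta(\tau_k(u))$, so $G_u$ has coefficients in $\Theta(\Vb)$ for $u\in\V^{\otimes n}$. Given $a_1,\dots,a_n\in\V$, write $\prod_{i<j}e^{-\vartheta_{ij}\NN_{ij}}(a_1\otimes\cdots\otimes a_n)$ as a finite sum $\sum f_\al u_\al$ with scalar series $f_\al$ and $u_\al\in\V^{\otimes n}$. Then, in $V\{z_1\}\cdots\{z_n\}$,
\begin{equation*}
a_1(z_1)\cdots a_n(z_n)\vac=\Bigl(\prod_{i<j}z_{ij}^{-N}\Bigr)\sum f_\al G_{u_\al}\,.
\end{equation*}
This series also has coefficients in $\Theta(\Vb)$, and completeness gives $\Theta(\Vb)=V$.

For injectivity, let $a,b\in\Vb$ be homogeneous with $\Theta(a)=0$. Put $g_r=G_{\NN^r(a\otimes b)}\in V[\![z_1,z_2]\!]$, so that $g_r=0$ for large $r$. By \eqref{F} and locality,
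\begin{align*}
z_{12}^N\,a(z_1)b(z_2)\vac&=\sum_{r\ge0}(-\vartheta_{12})^{(r)}g_r\,,\\
(-1)^{p(a)p(b)}z_{12}^N\,b(z_2)a(z_1)\vac&=\sum_{r\ge0}(-\vartheta_{21})^{(r)}g_r\,.
\end{align*}
The second line is zero by Lemma \ref{l-vac}. If $r$ were maximal with $g_r\ne0$, its coefficient of $\ze_2^r$ would be $\pm g_r/r!\ne0$. So all $g_r$ vanish, and the first line at $z_2=0$ gives $a(z_1)\Theta(b)=0$. As $\Theta$ is surjective, $a=0$.

(b) If $\U\subset\LFT(V)$ is local and contains $\V$, then $\Vb\subset\overline\U$, and by (a) both spaces are mapped bijectively onto $V$. Hence $\U\subset\overline\U=\Vb$. Taking $\U=\Vb$, we see that $\Vb$ is closed under the products.

For $a,b\in\Vb$, the series $G_{a\otimes b}(z,0)$ does not depend on $\ze$, so it equals $z^Na(z)\Theta(b)|_{\ze=0}$. Its coefficient of $z^{N-1-n}$ is
\begin{equation}\label{Theta}
\Theta\bigl(\hat\mu_{(n)}(a\otimes b)\bigr)=a_{(n+\N)}\Theta(b)\,.
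\end{equation}
Now let $\U\supset\V$ be any local space closed under the products. By \eqref{Theta}, the space $\Theta(\U\cap\Vb)$, which contains $\vac$, is invariant under the modes of $\V$. It is therefore all of $V$, and $\Vb\subset\U$.

(c) The first claim holds because $\ad(\phi_i)$ commutes with $\ad(T)$ and $D_z$. By \eqref{Phi}, every component of $\NN$ is a derivation of $\hat\mu_{(n)}$, which is \eqref{hex}.

(d) The map $\N'$ is the braiding map $\NN$ on $\Vb$, transported to $V$. All axioms except the hexagon follow from (a), Lemma \ref{l-vac} and $\Theta(I)=\vac$. Hence $Y(z)=X(z)e^{-\ze\N'}$ by Lemma \ref{l-two}. By \eqref{Theta}, identity \eqref{hex} becomes
\begin{equation*}
\N'(X(z)\otimes I)=(X(z)\otimes I)(\N'_{13}+\N'_{23})\,,
\end{equation*}
and multiplying on the right by $e^{-\ze\N'_{12}}$ gives the hexagon axiom. Finally, if $\phi$ commutes with $T$ and kills $\vac$, then $\Theta\ad(\phi)=\phi\,\Theta$ on $\LFT(V)$, which proves the last claim.
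\end{proof}

\begin{thebibliography}{FHL}

\bibitem[B]{B} B.~Bakalov, \emph{Twisted logarithmic modules of vertex algebras}, Comm. Math. Phys. \textbf{345} (2016), 355--383; arXiv:1504.06381.

\bibitem[BK]{BK} B.~Bakalov and V.~G.~Kac, \emph{Generalized vertex algebras}, arXiv:math/0602072.

\bibitem[BV1]{BV1} B.~Bakalov and J.~J.~Villarreal, \emph{Logarithmic vertex algebras}, arXiv:2107.10206. Section numbers refer to the version dated August 8, 2021.

\bibitem[BV2]{BV2} B.~Bakalov and J.~J.~Villarreal, \emph{Braided logarithmic vertex algebras}, arXiv:2406.08458.

\bibitem[Bo]{Bo} R.~E.~Borcherds, \emph{Vertex algebras, Kac--Moody algebras, and the Monster}, Proc. Nat. Acad. Sci. USA \textbf{83} (1986), 3068--3071.

\bibitem[DL]{DL} C.~Dong and J.~Lepowsky, \emph{Generalized vertex algebras and relative vertex operators}, Progress in Math., vol.~112, Birkh\"auser, 1993.

\bibitem[FB]{FB} E.~Frenkel and D.~Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., Math. Surveys and Monographs, vol.~88, Amer. Math. Soc., 2004.

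\bibitem[FHL]{FHL} I.~B.~Frenkel, Y.-Z.~Huang, and J.~Lepowsky, \emph{On axiomatic approaches to vertex operator algebras and modules}, Mem. Amer. Math. Soc. \textbf{104} (1993), no.~494.

\bibitem[FLM]{FLM} I.~B.~Frenkel, J.~Lepowsky, and A.~Meurman, \emph{Vertex operator algebras and the Monster}, Pure and Appl. Math., vol.~134, Academic Press, 1988.

\bibitem[GL]{GL} Y.~Gao and H.~Li, \emph{Generalized vertex algebras generated by parafermion-like vertex operators}, arXiv:math/0006104.

\bibitem[G]{G} V.~Gurarie, \emph{Logarithmic operators in conformal field theory}, Nuclear Phys. B \textbf{410} (1993), 535--549.

\bibitem[H]{H} Y.-Z.~Huang, \emph{Two constructions of grading-restricted vertex (super)algebras}, arXiv:1507.06098.

\bibitem[K]{K} V.~G.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., University Lecture Series, vol.~10, Amer. Math. Soc., 1998.

\bibitem[Li]{Li} H.~Li, \emph{Local systems of vertex operators, vertex superalgebras and modules}, J. Pure Appl. Algebra \textbf{109} (1996), 143--195; arXiv:hep-th/9406185.

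\end{thebibliography}

\end{document}
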